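\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\W}{\mathrm{W}_{\mathrm{mod}}}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\btr}{btr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
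\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Base change for Serre weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80 (primary), 11F33, 11F72, 20C33 (secondary)}

\begin{abstract}
We prove that modular Serre weights are preserved by base change. More precisely, if a mod $p$ Galois representation is modular of weight $V$ on a definite unitary group of any rank, then its restriction along a solvable totally real extension unramified above $p$ is modular of weight $\BC(V)$, provided that it remains irreducible. The unitary group may be split or inert at $p$, and no tameness, genericity or Taylor--Wiles condition is imposed. We prove the analogous statement for every mod $p$ Hecke eigensystem on every reductive group which is compact at infinity, when the degree avoids an explicit finite set of primes. For regular weights we also show that base change preserves supersingularity. The main ingredient is a Shintani identity for Brauer characters in the defining characteristic.
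\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. The weight part of Serre's conjecture asks in which irreducible mod $p$ representations of a finite reductive group a given system of Hecke eigenvalues occurs. Gee--Herzig--Savitt \cite{GHS} have proposed an answer for a large class of unramified groups, and it is expected to describe the socles of the representations in a mod $p$ Langlands correspondence.

Under Taylor--Wiles hypotheses, the question has been answered for $\GL_2$ \cite{GLS}, for rank $3$ unitary groups split at $p$ \cite{BLHL}, and for unitary groups of any rank split at $p$ when the local parameter is tame and sufficiently generic \cite{LLHLM}. There are also results for $\mathrm{GSp}_4$ \cite{LLHL}, and upper bounds in terms of the semisimplification of the local parameter \cite{BGK}. All of these rest on integral $p$-adic Hodge theory. Much less is known about individual weights for wild or non-generic parameters in higher rank, or for groups whose Galois representations have not been constructed.

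One may ask instead how Serre weights behave under functoriality. In their work on rank $2$ unitary groups inert at $p$, Kozio\l--Morra \cite{KM} introduced a base change map $V\mapsto\BC(V)$ on Serre weights. They checked that it respects the predicted weights of tame generic parameters, and suggested that this reflects a principle of base change modulo $p$.

In this article we establish such a principle for modular weights, in every rank and without knowing what the weights are. The difficulty is that most Serre weights do not lift to characteristic zero. Classical base change can be applied to a type or an algebraic representation whose reduction contains $V$, but it then shows only that \emph{some} constituent of the base changed representation is modular.

Our setting is the following. Let $F$ be a totally real field and $G$ a connected reductive $F$-group with $G(F\otimes\mathbb{R})$ compact. Fix a parahoric subgroup $K$ of $\prod_{v|p}G(F_v)$. A \emph{Serre weight} is a smooth irreducible representation of $K$ over $\F=\overline{\F}_p$. If $\varphi$ is a system of $\F$-valued Hecke eigenvalues, $\W(\varphi)$ denotes the set of Serre weights in which it occurs, at some level away from $p$. Let $F'/F$ be a totally real Galois extension, unramified above $p$. We write $\BC(V)$ for the Serre weight of $G_{F'}$ whose highest weight at an embedding is that of $V$ at the embedding below it (Definition \ref{def:BC}). We write $\BC(\varphi)$ for the system which repeats the eigenvalues of $\varphi$ above each place that splits completely in $F'$.

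For unitary groups, eigensystems correspond to Galois representations, and our main result takes the following form.

\begin{theo}[Theorem \ref{thm:unitary}]\label{intro:unitary}
Let $E/F$ be a CM quadratic extension, unramified above $p$, and let $G$ be the unitary group of a totally definite hermitian space of dimension $n$ over $E$. Let $\rbar:\Gamma_E\to\GL_n(\F)$ be continuous, with $\rbar^c\cong\rbar^\vee\otimes\overline{\varepsilon}^{1-n}$. Assume that:
\begin{itemize}
\item $F'/F$ is solvable, totally real, and unramified above $p$; and
\item $\rbar|_{\Gamma_{EF'}}$ is irreducible.
\end{itemize}
Then
$$V\in\W(\rbar)\quad\Longrightarrow\quad\BC(V)\in\W(\rbar|_{\Gamma_{EF'}}).$$
\end{theo}

There is no condition on $p$, on its ramification in $F$, on $V$, or on $\rbar$ at places above $p$. For irreducible $\rbar$ one can always choose a quadratic $F'$ as above such that $EF'/F'$ is split above $p$. Thus upper bounds for the weights of split unitary groups yield upper bounds for inert ones. For $n=2$, at places inert in both $E$ and $F'$, the map $\BC$ is that of \cite{KM}.

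Except in degree $2$, the argument uses no Galois representations. We define \emph{good} primes for $G$ in Definition \ref{def:good}. A prime is good if it divides neither the order of the absolute Weyl group nor the degree of the field over which $G$ becomes an inner form of a split group. For unitary, special orthogonal and symplectic groups, every odd prime is good.

\begin{theo}[Theorem \ref{thm:general}]\label{intro:general}
Let $G$, $K$ and $\varphi$ be arbitrary. Let $F'/F$ be solvable, totally real and unramified above $p$, and suppose that each prime factor of $[F':F]$ is good for $G$ or equal to $p$. Then
$$V\in\W(\varphi)\quad\Longrightarrow\quad\BC(V)\in\W(\BC(\varphi)).$$
\end{theo}

This includes exceptional groups, groups ramified at $p$, and Eisenstein or endoscopic eigensystems. For the classical groups just listed it allows every odd degree.

We can also follow the Hecke eigenvalues at $p$, which govern the classification of smooth mod $p$ representations \cite{AHHV}. Suppose that $K$ is hyperspecial and that $V$ is regular (Subsection \ref{ss:hecke}). The eigenvalues at $p$ are then given by a multiplicative function $\xi$ on dominant cocharacters, and $\xi$ is \emph{supersingular} if it vanishes on all non-central ones.

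\begin{theo}[Theorems \ref{thm:general} and \ref{thm:unitary}]\label{intro:ss}
In either of the above theorems, suppose that $K$ is hyperspecial, that $V$ is regular, and that the given eigensystem occurs in weight $V$ with eigenvalues $\xi$ at $p$. Then its base change occurs in weight $\BC(V)$ with eigenvalues $\xi'$ such that
$$\xi'(\lambda)=0\quad\Longleftrightarrow\quad\xi(\Nm_{F'/F}\lambda)=0.$$
In particular, $\xi'$ is supersingular if and only if $\xi$ is.
\end{theo}

To explain the proofs, let $F'/F$ be cyclic of prime degree $d\neq p$, with generator $\theta$. By Steinberg's tensor product theorem, $\BC(V)$ is a tensor product of $d$ copies of the space $V$, which $\theta$ permutes cyclically. This gives an identity of Brauer characters
$$\btr(\delta\theta\mid\BC(V))=\btr(\gamma\mid V)$$
whenever $\gamma$ is the Shintani norm of $\delta$ (Proposition \ref{prop:shintani}). It is a defining characteristic analog of the identities of Shintani \cite{Shi} and Kawanaka \cite{Kaw}. Since spaces of algebraic automorphic forms are projective over the finite reductive group, these Brauer characters can serve as test functions at $p$ in trace formulas in characteristic zero, although the weights themselves do not lift. We obtain an exact formula.

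\begin{theo}[Corollary \ref{cor:mult}]\label{intro:mult}
Suppose that $d\neq p$ is good for $G$. For a cofinal family of levels $U$ away from $p$, there are $\theta$-stable levels $U'$ with $U'^\theta=U$ such that
$$\dim S(U,V)_\varphi=\btr\big(\theta\mid S(U',\BC(V))_{\BC(\varphi)}\big)$$
for every $V$ and every eigensystem $\varphi$ supported on places split in $F'$. Consequently $V\in\W(\varphi)$ if and only if one of the spaces on the right is not free over $\F[\Gal(F'/F)]$.
\end{theo}

The two trace formulas are compared one conjugacy class at a time, as for $\GL_n$ in \cite{AC}, and no stabilization is used. (For base change through stabilization, see \cite{Lab99} and, for $\mathrm{U}(3)$ in odd degree, \cite{CF}.) For unitary groups and $d=2$ there is a global obstruction to such a comparison. We compute it in a Brauer group, and remove it by using fewer Hecke operators. The eigenvalues lost in this way are recovered from $\rbar$.

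Several of our tools are borrowed. The correspondence of classes at inert places is Kottwitz's \cite{Kot86}. The functions of Subsection \ref{ss:contract} are variants of the elementary functions of Labesse \cite{Lab90} and the regular functions of Flicker \cite{Fli}. Proving non-vanishing of cohomology through the trace of a Galois automorphism goes back to Harder and Rohlfs (see \cite{Roh}). For $d=p$ we use the Smith theory argument of Clozel \cite{Clo} and Treumann--Venkatesh \cite{TV}, to which we only add the weight and the operators at $p$.

Some questions remain open here. We do not determine $\W(\varphi)$, and towards a converse of Theorem \ref{intro:general} we prove only the criterion of Theorem \ref{intro:mult}. For general $G$ we compare eigenvalues only above completely split places. These have density one in $F'$, but it would be good to treat the others, and to allow the remaining prime degrees.

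The article is arranged as follows. Section \ref{sec:rep} defines base change of weights and proves the character identity. Section \ref{sec:local} compares orbital integrals, and Section \ref{sec:global} compares trace formulas. The theorems above are deduced in Section \ref{sec:app}.

\subsection{Notation}

We write $\Gamma_k$ for the absolute Galois group of a field $k$, and $\overline{\varepsilon}$ for the mod $p$ cyclotomic character. Let $\cO$ be the ring of Witt vectors of $\F$. Test functions take values in $\cO[1/p]$, and Haar measures give compact open subgroups rational volume.

The \emph{Brauer trace} $\btr(A)\in\cO$ of an endomorphism $A$ of a finite-dimensional $\F$-vector space is the sum of the Teichm\"uller lifts $[a]$ of its eigenvalues. For linear maps $A,B$ in opposite directions we have $\btr(AB)=\btr(BA)$.

A prime denotes the analog over $F'$ of an object over $F$. In particular $F'_v=F'\otimes_FF_v$, and $K'$ is the group of integral points over $F'$ of the parahoric model defining $K$. Except in Subsection \ref{ss:BC}, Subsubsection \ref{sss:eigen} and Subsection \ref{ss:final}, $F'/F$ is cyclic of prime degree $d$ with generator $\theta$. It is always totally real and unramified above $p$.

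We put $\Nm\delta=\delta\theta(\delta)\cdots\theta^{d-1}(\delta)$. The \emph{$\theta$-conjugates} of $\delta$ are the elements $g^{-1}\delta\theta(g)$; such an element has norm $g^{-1}(\Nm\delta)g$. An element is \emph{strongly regular} if its centralizer is a maximal torus. By Lang's theorem we also mean its extension to smooth affine group schemes with connected fibers over $p$-adic integer rings.

\section{Representation theory}\label{sec:rep}

We define base change of weights in Subsection \ref{ss:BC} and compute its twisted Brauer character in Subsection \ref{ss:char}. Subsection \ref{ss:hecke} is needed only for Theorem \ref{intro:ss}.

\subsection{Base change of weights}\label{ss:BC}

A Serre weight is a tensor product over the places $v|p$, so we work at one place. Let $\kappa$ be its residue field, and let $\kappa'=\cO_{F'}\otimes_{\cO_F}\kappa$, a finite \'etale $\kappa$-algebra. Let $\sH$ be the reductive quotient of the special fiber of the parahoric model. The Serre weights of $K_v$ and $K'_v$ are the irreducible representations of $\sH(\kappa)$ and $\sH(\kappa')$.

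Choose a central extension $\widetilde{\sH}$ of $\sH$ by a torus $\mathsf{Z}$, with simply connected derived group. By Lang's theorem it is surjective on $\kappa$-points and on $\kappa'$-points. By Steinberg's theorem (\cite[Appendix, Prop.~1.3]{Her}, \cite[Lem.~9.2.4]{GHS}), the irreducible representations of $\widetilde{\sH}(\kappa)$ are the
$$V=\bigotimes_{\iota:\kappa\to\F}L(\nu_\iota).$$
Here $L(\nu_\iota)$ is the irreducible algebraic representation of $\widetilde{\sH}\otimes_{\kappa,\iota}\F$ with $p$-restricted highest weight $\nu_\iota$. The tuple $(\nu_\iota)$ is unique modulo $(\mathrm{Fr}-1)X^0$, where $X^0$ is the group of tuples orthogonal to all coroots and $\mathrm{Fr}$ is the $p$-Frobenius.

\begin{df}\label{def:BC}
The \emph{base change} of a Serre weight $V$ as above is
$$\BC(V)=\bigotimes_{\iota':\kappa'\to\F}L(\nu_{\iota'|_\kappa}),$$
where $g\in\widetilde{\sH}(\kappa')$ acts on the factor indexed by $\iota'$ through $\iota'(g)$.
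\end{df}

This is irreducible by the same theorem. The group $\mathsf{Z}(\kappa')$ acts through its norm to $\mathsf{Z}(\kappa)$, hence trivially, so $\BC(V)$ is a Serre weight of $K'_v$. It does not depend on $(\nu_\iota)$, because $(\nu_\iota)\mapsto(\nu_{\iota'|_\kappa})$ commutes with $\mathrm{Fr}$. A fiber product shows that it does not depend on $\widetilde{\sH}$. Base change is transitive in towers.

\subsection{Brauer characters}\label{ss:char}

\subsubsection{}
We let $\theta$ act on $\BC(V)$ by $\otimes u_{\iota'}\mapsto\otimes u_{\iota'\circ\theta}$. This extends $\BC(V)$ to $\sH(\kappa')\rtimes\langle\theta\rangle$. Its restriction to $\sH(\kappa)\times\langle\theta\rangle$ is $V^{\otimes d}$, with $\theta$ permuting the factors cyclically.

Following \cite{Kot86}, we say when $\delta\in\sH(\kappa')$ is a \emph{lift} of $\gamma\in\sH(\kappa)$. If $\kappa'=\kappa^d$, this means $\delta=(\gamma,1,\ldots,1)$. If $\kappa'$ is a field, let $\sigma$ be the Frobenius of $\overline{\kappa}/\kappa$, and fix integers $j,a,b$ with $\theta=\sigma^j|_{\kappa'}$ and $bd-aj=1$. We then require that some $c\in\sH(\overline{\kappa})$ satisfies
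\begin{equation}\label{eq:lift}
c\,\gamma^a\sigma^d\,c^{-1}=\sigma^d,\qquad c\,\gamma^b\sigma^j\,c^{-1}=\delta\sigma^j
\end{equation}
in $\sH(\overline{\kappa})\rtimes\langle\sigma\rangle$. These equations imply $\Nm\delta=(\delta\sigma^j)^d\sigma^{-dj}=c\gamma c^{-1}$.

\begin{prop}\label{prop:shintani}
Suppose that $d\neq p$ and that $\delta$ is a lift of $\gamma$. Then
$$\btr(\delta\theta\mid\BC(V))=\btr(\gamma\mid V),$$
and likewise for $(\delta\theta)^{-1}$ and $\gamma^{-1}$.
\end{prop}

\begin{proof}
We first reduce to $\sH=\widetilde{\sH}$, which is immediate in the split case. Otherwise, choose preimages of $\gamma$ in $\widetilde{\sH}(\kappa)$ and of $c$ in $\widetilde{\sH}(\overline{\kappa})$. By Lang's theorem for $\mathsf{Z}$, we may adjust the latter so that the first equation of \eqref{eq:lift} holds in $\widetilde{\sH}$. The second then defines a preimage of $\delta$ in $\widetilde{\sH}(\kappa')$.

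Extend each $\iota$ to $\overline{\kappa}$. This extends $V$ to a representation $\varrho$ of $\sH(\overline{\kappa})$, which we pull back to $\sH(\kappa')$ along a $\kappa$-algebra map $\kappa'\to\overline{\kappa}$. On $\BC(V)=V^{\otimes d}$ the element $\delta\theta$ acts by
$$u_0\otimes\cdots\otimes u_{d-1}\longmapsto\varrho(\delta)u_1\otimes\varrho(\theta\delta)u_2\otimes\cdots\otimes\varrho(\theta^{d-1}\delta)u_0.$$
After a change of basis in each factor, this becomes
$$u_0\otimes\cdots\otimes u_{d-1}\longmapsto u_1\otimes\cdots\otimes u_{d-1}\otimes Bu_0,\qquad B=\varrho(\Nm\delta).$$
Choose a basis $(e_i)$ in which $B$ is triangular. Filtering $V^{\otimes d}$ by the sum of the indices, we may compute the eigenvalues as if $B$ were diagonal.

The vectors $e_i^{\otimes d}$ contribute the eigenvalues of $B$. As $d$ is prime, the lines spanned by the other basis tensors are permuted in cycles of length $d$. Each cycle contributes all $d$-th roots of some non-zero scalar, and their Teichm\"uller lifts sum to zero. Hence $\btr(\delta\theta)=\btr(B)$, and $B$ is conjugate to $\varrho(\gamma)$. For the last assertion, apply the automorphism of a cyclotomic field which inverts roots of unity.
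\end{proof}

\subsubsection{}
The next lemma converts ordinary traces into Brauer traces.

\begin{lem}\label{lem:proj}
Suppose $d\neq p$, and let $\Delta$ be a finite group with an action of $\langle\theta\rangle$. Let $\tau$ be a finite-dimensional $\F$-representation of $\Delta\rtimes\langle\theta\rangle$, and let $\cM$ be a finite $\cO[\Delta\rtimes\langle\theta\rangle]$-module which is projective over $\cO[\Delta]$. Then
$$\btr\big(\theta\mid\Hom_\Delta(\tau,\cM/p)\big)=\frac{1}{|\Delta|}\sum_{g\in\Delta}\btr\big((g\theta)^{-1}\mid\tau\big)\tr(g\theta\mid\cM).$$
When $\theta$ acts trivially throughout, this computes $\dim\Hom_\Delta(\tau,\cM/p)$.
\end{lem}

\begin{proof}
Since $d\neq p$, both $\cM$ and $Q=\Hom_\F(\tau,\cM/p)$ are projective over $\Delta\rtimes\langle\theta\rangle$. The projective lift $\widetilde{Q}$ of $Q$ has character $h\mapsto\btr(h^{-1}\mid\tau)\tr(h\mid\cM)$. Indeed, this is clear for $p$-regular $h$, and characters of projective modules vanish elsewhere. Projectivity also gives $\widetilde{Q}^\Delta/p=Q^\Delta$. The right-hand side is the trace of $\theta$ on $\widetilde{Q}^\Delta$.
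\end{proof}

\subsection{Hecke operators at $p$}\label{ss:hecke}

\subsubsection{}\label{sss:parabolic}
Suppose that $K_v$ is hyperspecial. Fix a Borel subgroup and a maximal torus in it over $\cO_v=\cO_{F_v}$, and a uniformizer $\varpi$. Let $\Lambda_v^+$ be the monoid of dominant cocharacters defined over $F_v$. For $\lambda\in\Lambda_v^+$, put $z=\lambda(\varpi)$, and let $P=MN$ be the standard parabolic subgroup such that $M$ is the centralizer of $\lambda$. Let $\overline{P}=M\overline{N}$ be its opposite. The preimage $J$ of $P(\kappa)$ in $K_v$ has an Iwahori decomposition
$$J=J^+J^0J^-,\qquad J^+=N(\cO_v),\quad J^0=M(\cO_v),\quad J^-=J\cap\overline{N}(F_v).$$
Conjugation by $z$ contracts $J^+$, and conjugation by $z^{-1}$ contracts $J^-$. Let $J_1$ be the kernel of $J\to M(\kappa)$. On $J_1$-invariants, the operator
$$Z=[J_1zJ_1]=\sum_{n\in J^+/zJ^+z^{-1}}nz$$
commutes with $M(\kappa)$, and $Z^m=[J_1z^mJ_1]$.

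\subsubsection{}
We call $V$ \emph{regular} if the stabilizer of its highest weight line in $\sH(\kappa)$ is the Borel subgroup. We recall the following from \cite[\S3]{HV}.
\begin{itemize}
\item The space $\tau=V^{N(\kappa)}$ is the Serre weight of $M$ with the same highest weight as $V$. It is complementary to the kernel of $V\to V_{\overline{N}(\kappa)}$; let $\epsilon:V\to\tau$ be the projection.
\item If $V$ is regular, then $\epsilon(g\tau)=0$ unless $g\in\overline{P}(\kappa)P(\kappa)$.
\item $V$ is regular if and only if its highest weight has trivial stabilizer in the rational Weyl group. Equivalently, $(\nu_\iota)$ is not orthogonal to any Frobenius orbit of simple coroots of $\mathrm{Res}_{\kappa/\F_p}\widetilde{\sH}$.
\end{itemize}
It follows that $\BC(V)^{N(\kappa')}=\BC(\tau)$, compatibly with $\theta$. Moreover $\BC(V)$ is regular if $V$ is, since each Frobenius orbit of simple coroots over $\kappa'$ surjects onto one over $\kappa$.

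Let $V$ be regular, and let $\pi$ be a smooth $\F$-representation of $G(F_v)$. Define a map $C:\Hom_J(\tau,\pi)\to\Hom_{K_v}(V,\pi)$ by
\begin{equation}\label{eq:T}
(C\psi)(u)=\sum_{g\in K_v/(K_v\cap zK_vz^{-1})}gz\,\psi(\epsilon(g^{-1}u)).
\end{equation}
If $\mathrm{res}$ denotes restriction to $\tau$, then $T_\lambda=C\circ\mathrm{res}$ is the usual Hecke operator. For $u\in\tau$, the second item shows that only cosets represented by $J^+$ contribute to \eqref{eq:T}. Hence, much as in \cite{HV},
\begin{equation}\label{eq:TZ}
T_\lambda=C\circ\mathrm{res},\qquad Z=\mathrm{res}\circ C.
\end{equation}
Evaluating on the highest weight line gives $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$.

Put $\Lambda^+=\prod_{v|p}\Lambda_v^+$. A system of eigenvalues at $p$ is thus a monoid homomorphism $\xi:\Lambda^+\to(\F,\times)$. The Galois group of $F'/F$ acts on $\Lambda'^+$ with fixed points $\Lambda^+$, and $\Nm\lambda$ denotes the sum of the conjugates of $\lambda$. By dominance, $\Nm\lambda$ is central if and only if $\lambda$ is.

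\emph{When $\lambda=0$ we allow $K$ to be any parahoric and $V$ to be any weight.} In this case $z=1$, $M=G$, $J=J^0=K_v$, $J_1$ is the pro-$p$ radical of $K_v$, $\tau=V$, and $T_\lambda=Z=1$.

\section{Local comparison}\label{sec:local}

Here we construct matching functions at each finite place $v$ of $F$. We need to match individual conjugacy classes, rather than stable ones, so we keep track of the correspondence in each case. Whenever a Serre weight is involved we assume $d\neq p$.

\subsection{Matching}

Write $O_\gamma(f)$ and $TO_\delta(f')$ for the integrals of $f(g^{-1}\gamma g)$ and $f'(g^{-1}\delta\theta(g))$, taken modulo the centralizer and the twisted centralizer. In each case below we give a subset $\Omega\subseteq G(F_v)$ and a \emph{lift} $\delta(\gamma)\in G(F'_v)$ of each $\gamma\in\Omega$, defined up to $\theta$-conjugacy. The norm of $\delta(\gamma)$ is geometrically conjugate to $\gamma$. For strongly regular $\gamma$ with centralizer $T$, this identifies the twisted centralizer with $T(F_v)$, and we use the same measure on both.

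\begin{df}\label{def:match}
The functions $f$ and $f'$ \emph{match} if:
\begin{enumerate}
\item $f$ is supported on conjugates of $\Omega$, and $f'$ on $\theta$-conjugates of $\delta(\Omega)$; and
\item $O_\gamma(f)=TO_{\delta(\gamma)}(f')$ for all strongly regular $\gamma\in\Omega$.
\end{enumerate}
\end{df}

Our functions will be invariant under conjugation by a compact open subgroup $U_v$, respectively under $\theta$-conjugation by $U'_v$, and we give these groups volume $1$. For (2), it is then enough to give a $T(F_v)$-equivariant bijection between the relevant cosets $gU_v$ and $g'U'_v$ which preserves the values of the integrands.

If $v$ splits in $F'$, every element of $G(F'_v)=G(F_v)^d$ is $\theta$-conjugate to some
$$\delta(\gamma)=(\gamma,1,\ldots,1).$$
Taking $\Omega=G(F_v)$, the diagonal map on cosets shows that any bi-$U_v$-invariant $f$ matches $f\otimes1_{U_v}\otimes\cdots\otimes1_{U_v}$. We use the same lift at archimedean places, all of which split.

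\subsection{Compact elements}

\subsubsection{}
We first treat small levels at an arbitrary place $v$, of residue characteristic $\ell$. Choose a generator $e$ of a normal basis of $F'_v/F_v$ with trace $1$. For a lattice $\fL$ in the Lie algebra of $G(F_v)$, put $\fL'=\bigoplus_i\theta^i(e)\fL$. After multiplying $\fL$ by a large power of $\ell$, the sets $U_v=\exp\fL$ and $U'_v=\exp\fL'$ are torsion-free compact open subgroups, and $U'^\theta_v=U_v$.

\begin{lem}\label{lem:exp}
If this power of $\ell$ is large enough, then $1_{U_v}$ and $1_{U'_v}$ match, with $\Omega=U_v$ and $\delta(\exp X)=\exp(eX)$.
\end{lem}

\begin{proof}
Note that $\Nm\exp(eX)=\exp X$ and $\fL'=e\fL\oplus(\theta-1)\fL'$. Let $\delta\in U'_v$ and $Y\in\ell^i\fL'$. By the Campbell--Hausdorff formula, $\theta$-conjugation by $\exp Y$ changes $\log\delta$ by $(\theta-1)Y$ modulo $\ell^{i+1}\fL'$. Successive approximation shows that $\delta$ is $\theta$-conjugate under $U'_v$ into $\exp(e\fL)$.

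Now let $X\in\fL$, and suppose that $g^{-1}\exp(eX)\theta(g)\in U'_v$. Changing $g$ within $gU'_v$, we may assume that this element is $\exp(eY)$ with $Y\in\fL$. Taking norms gives $\Ad(g^{-1})X=Y$. Hence also $g^{-1}\exp(eX)g=\exp(eY)$, and $\theta(g)=g$. The cosets in question therefore correspond bijectively to the cosets $gU_v\subseteq G(F_v)$ with $g^{-1}\exp(X)g\in U_v$.
\end{proof}

\subsubsection{}\label{sss:kottwitz}
Next let $v$ be unramified in $F'$, and let $K_v$ be a parahoric subgroup of $G(F_v)$. Let $V$ be a Serre weight if $v|p$, and the trivial representation otherwise. Define functions supported on $K_v$ and $K'_v$ by
$$f(g)=\btr(g^{-1}\mid V),\qquad f'(g)=\btr\big((g\theta)^{-1}\mid\BC(V)\big).$$
Take $\Omega=K_v$. For split $v$ we use the lift above. For inert $v$, let $L$ be the completed maximal unramified extension of $F_v$, with Frobenius $\sigma$, and let $K_L\subseteq G(L)$ be the corresponding parahoric. Fix $j,a,b$ as in \eqref{eq:lift}. For $\gamma\in K_v$, Lang's theorem gives $c\in K_L$ satisfying the first equation of \eqref{eq:lift}, and the second defines $\delta(\gamma)\in K'_v$. Any other solution $c\in G(L)$ gives a $\theta$-conjugate element.

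\begin{lem}\label{lem:kottwitz}
The functions $f$ and $f'$ match.
\end{lem}

\begin{proof}
For split $v$, use the diagonal map on cosets and Proposition \ref{prop:shintani}. For inert $v$ we recall the argument of \cite{Kot86}, keeping track of the weight.

Given $\delta\in K'_v$, the element $(\delta\sigma^j)^{-a}\sigma^{db}$ lies in $K_L\sigma$. It therefore equals $c\sigma c^{-1}$ for some $c\in K_L$. Then $\gamma=c^{-1}(\Nm\delta)c$ commutes with $\sigma$, so it lies in $K_v$, and \eqref{eq:lift} holds. This proves the support condition.

Let $\gamma,\delta,c$ satisfy \eqref{eq:lift}. Since $bd-aj=1$, the element $c$ conjugates $\langle\gamma,\sigma\rangle$ onto $\langle\sigma^d,\delta\sigma^j\rangle$. It therefore identifies their fixed points on $G(L)/K_L$. By Lang's theorem, these are the cosets $gK_v\subseteq G(F_v)$ with $g^{-1}\gamma g\in K_v$, and the cosets $g'K'_v\subseteq G(F'_v)$ with $g'^{-1}\delta\theta(g')\in K'_v$.

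If $g$ and $g'$ correspond, then $g'^{-1}cg$ lies in $K_L$, and it satisfies \eqref{eq:lift} for the pair $g^{-1}\gamma g$, $g'^{-1}\delta\theta(g')$. Passing to the reductive quotient, Proposition \ref{prop:shintani} shows that the two integrands agree.
\end{proof}

\subsection{Contracting elements}\label{ss:contract}

We use the notation of Subsubsection \ref{sss:parabolic}, which makes sense at any place where $G$ and $F'/F$ are unramified. Fix $m\geq1$ and put $y=z^m$.

\begin{lem}\label{lem:contract}
Every element of $J'yJ'$ is $\theta$-conjugate under $J'$ into $yJ'^0$. If $g$ $\theta$-conjugates one element of $yJ'^0$ to another, then $g\in M(F'_v)$. The same holds for ordinary conjugation and $J$, and the centralizer of an element of $yJ^0$ is contained in $M$.
\end{lem}

\begin{proof}
We omit the primes. Put $J_i^+=y^iJ^+y^{-i}$. We have $JyJ=J^+yJ^0J^-$, and $J_i^+J^0J^-=J\cap y^iJy^{-i}$ is a group. If $n\in J_i^+$ and $h\in J^0J^-$, then
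$$n^{-1}(nyh)\theta(n)\in yJ_i^+J^0J^-=J_{i+1}^+yJ^0J^-.$$
Iterating and passing to the limit, we reach $yJ^0J^-$. The symmetric argument removes the factor in $J^-$.

The norm of an element of $yJ^0$ lies in $y^dJ^0$. For any $x$ in $yJ^0$ or $y^dJ^0$, the elements $h$ for which $x^ihx^{-i}$ stays bounded as $i\to+\infty$ (resp.\ $i\to-\infty$) form $P$ (resp.\ $\overline{P}$). So an element conjugating one such $x$ to another normalizes $P$ and $\overline{P}$, and lies in $M$. This remains true over any finite extension of $F_v$.
\end{proof}

For $v|p$, define functions supported on $Jy^dJ$ and $J'yJ'$ by
\begin{equation}\label{eq:fp}
f(h_1y^dh_2)=\btr\big((h_1h_2)^{-1}\mid\tau\big),\qquad f'(h_1yh_2)=\btr\big((h_1h_2\theta)^{-1}\mid\BC(\tau)\big).
\end{equation}
They are well defined by uniqueness in the Iwahori decomposition.

\begin{cor}\label{cor:atp}
The functions \eqref{eq:fp} match, with $\Omega=y^dJ^0$ and $\delta(y^d\gamma_0)=y\,\delta(\gamma_0)$. Here $\delta(\gamma_0)$ is the lift of Subsubsection \ref{sss:kottwitz} for the group $M$.
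\end{cor}

\begin{proof}
By Lemma \ref{lem:contract}, the relevant cosets of $J$ and $J'$ are exactly those represented by relevant cosets of $J^0$ and $J'^0$ in $M$. As $y$ is central in $M$ and fixed by $\theta$, we conclude by Lemma \ref{lem:kottwitz} for $(M,J^0,\tau)$.
\end{proof}

\section{Global comparison}\label{sec:global}

This section proves an equality between a trace and a twisted trace, Proposition \ref{prop:trace}. We treat good primes in Subsection \ref{ss:good}, and unitary groups in degree $2$ in Subsection \ref{ss:two}.

\subsection{Setup}

\subsubsection{}\label{sss:eigen}
The space $X=G(F)\backslash G(\A_F^\infty)$ is compact. For a level $U=\prod_vU_v=U^pK$ and a Serre weight $V$, put
$$S(U,V)=\Hom_K\big(V,C^\infty(X/U^p,\F)\big).$$
Fix a reductive model of $G$ outside a finite set of places containing those above $p$, and let $\cH_v$ be the spherical Hecke algebra with integer coefficients at the other places. An \emph{eigensystem} $\varphi$ is a family of homomorphisms $\varphi_v:\cH_v\to\F$, indexed by some set $\Sigma$ of such places, called its support. Its base change is given by $\BC(\varphi)_w=\varphi_v$, for the places $w$ above those $v\in\Sigma$ which split completely in $F'$.

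A level always comes with a finite set $R$ of finite places, outside which $U_v=G(\cO_v)$. We write $S(U,V)_\varphi$ for the generalized eigenspace of the $\cH_v$ with $v\in\Sigma\smallsetminus R$. By definition, $V\in\W(\varphi)$ if this is non-zero for some $U^p$ and $R$.

\subsubsection{}
\begin{df}\label{def:good}
A prime $d$ is \emph{good} for $G$ if there is an integer $n_0$ prime to $d$ such that:
\begin{enumerate}
\item $G$ becomes an inner form of a split group over an extension of degree dividing $n_0$; and
\item $n_0$ kills $H^1(k,T)$ for every field $k\supseteq F$ and every maximal torus $T$ of $G_k$.
\end{enumerate}
\end{df}

Goodness persists over extensions of $F$. Let $\Gamma_0$ be the image of $\Gamma_F$ in the automorphism group of the based root datum, and let $W$ be the absolute Weyl group. Every $T$ splits over an extension of degree dividing $|W||\Gamma_0|$, so this integer has both properties. For unitary, special orthogonal and symplectic groups, $T$ is the restriction of scalars of the norm one torus of a quadratic \'etale algebra, and $n_0=2$ has both properties.

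\subsubsection{}\label{sss:mu}
Suppose for the moment that $d=2\neq p$ and that $G$ is as in Theorem \ref{intro:unitary}. Put $E'=EF'$, and let $\chi$ be the quadratic character of $F'/F$. We claim that there is a Hecke character $\mu$ of $E$, of $2$-power order and unramified above $p$, with $\mu|_{\A_F^\times}=\chi$.

Choose a conjugation-stable compact open subgroup $\mathcal{U}$ of the finite ideles of $E$, maximal above $p$, which contains no non-trivial root of unity of $E$, and such that $\chi$ is trivial on $\mathcal{U}\cap\A_F^\times$. Suppose that an idele of $F$ lies in $x\,\mathcal{U}E_\infty^\times$ with $x\in E^\times$. Then $x/\overline{x}$ is a root of unity in $\mathcal{U}$, so $x\in F$. Since $F'$ is totally real, $\chi$ is trivial on this idele. Hence $\chi$ extends to the finite group $\A_E^\times/E^\times\mathcal{U}E_\infty^\times$, and we take a suitable odd power of an extension.

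Fix such a $\mu$, viewed as valued in $\F^\times$. The character $\mu'=\mu\circ\Nm_{E'/E}$ is $\theta$-invariant and trivial on $\A_{F'}^\times$. It cuts out a cyclic extension $E''/E'$ which is Galois over $F$.

\subsubsection{}\label{sss:adapted}
In the rest of this section $d\neq p$, and we are in one of two cases:
\begin{itemize}
\item[(G)] $d$ is good for $G$. We let $\Sigma_0$ be the set of finite places split in $F'$.
\item[(U)] We are in the situation of Subsubsection \ref{sss:mu}. We let $\Sigma_0$ be the set of finite places of $F$ split completely in $E''$.
\end{itemize}
Choose $v_0\in\Sigma_0$, prime to $p$, at which our model of $G$ is split. Let $R$ contain $v_0$, at least one other place prime to $p$, the places where the model is not defined, and those where $F'/F$ ramifies. In case (U), let it also contain the places where $E/F$ or $\mu$ ramifies. A pair of levels $(U,U')$ is \emph{adapted} if:
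\begin{itemize}
\item at $v\notin R$, both are the groups of integral points;
\item at $p$, they are $K$ and $K'$;
\item at $v_0$, they are $I$ and $I^d$, where $I$ is an Iwahori subgroup;
\item at the other places of $R$, they are as in Lemma \ref{lem:exp}, and in case (U) sufficiently small in terms of $\mu$.
\end{itemize}
Every level contains an adapted $U$, and $U'^\theta=U$. Since they have a torsion-free factor, $U$ and $U'$ act freely on $X$ and $X'$.

\subsubsection{}\label{sss:test}
Fix $V$ and $\lambda$ as in Subsection \ref{ss:hecke}, where $\lambda=0$ is allowed. In case (U), we require that $\lambda$ be divisible by the order of $\mu$. Let $z_0$ be the value at a uniformizer of a strictly dominant cocharacter at $v_0$. Fix integers $m,l\geq1$ and a pure tensor $t=\otimes t_v$ in $\bigotimes_{v\in\Sigma_0\smallsetminus R}\cH_v$.

Define $f=\prod f_v$ by taking $f_v$ as in \eqref{eq:fp} for $v|p$, $f_v=t_v$ for $v\in\Sigma_0\smallsetminus R$, $f_{v_0}=1_{Iz_0^lI}$, and $f_v=1_{U_v}$ elsewhere. Let $f'=\prod f'_v$ be the product of the matching functions of Section \ref{sec:local}.

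\begin{prop}\label{prop:trace}
We have $\tr(f\mid C^\infty(X))=\tr(f'\theta\mid C^\infty(X'))$.
\end{prop}

Here $\theta$ acts on functions by composition with $\theta^{-1}$. As $X$ and $X'$ are compact, the two traces are
\begin{equation}\label{eq:TF}
\sum_\gamma\vol\big(T_\gamma(F)\backslash T_\gamma(\A_F^\infty)\big)O_\gamma(f)\qquad\text{and}\qquad\sum_\delta\vol\big(T_\delta(F)\backslash T_\delta(\A_F^\infty)\big)TO_\delta(f').
\end{equation}
The sums run over conjugacy classes in $G(F)$ and $\theta$-conjugacy classes in $G(F')$, and $T_\gamma$, $T_\delta$ are the centralizer and the twisted centralizer. By Lemma \ref{lem:contract} at $v_0$, only terms with $\gamma$, respectively $\Nm\delta$, strongly regular can be non-zero.

\subsection{Good primes}\label{ss:good}

\subsubsection{}\label{sss:toral}
Assume we are in case (G). At inert places we choose the integer $a$ of \eqref{eq:lift} to be divisible by $n_0$, which is possible as $n_0$ is prime to $d$. Then every lift $\delta(\gamma)$ of a strongly regular $\gamma$ with centralizer $T$ \emph{can be taken in $T(F'_v)$, with norm $\gamma$}.

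This needs proof only in the inert case of Subsubsection \ref{sss:kottwitz}, for $G$ or for $M$. Since $\gamma$ is compact, $\sigma^d\mapsto\gamma$ defines an unramified class in $H^1(F'_v,T)$. Its $a$-th power is trivial, so the first equation of \eqref{eq:lift} has a solution $c\in T(L)$.

\subsubsection{}
Let $k$ be $F$ or $F_v$, and $k'=k\otimes_FF'$. Call an element of $G(k')$ \emph{toral} if it is $\theta$-conjugate into $T(k')$ for some maximal $k$-torus $T$. The group $H^1(\langle\theta\rangle,T(k'))$ is killed by $d$ and embeds in $H^1(k,T)$, so it vanishes.

\begin{lem}\label{lem:hasse}\hfill
\begin{enumerate}
\item Let $t_i\in T_i(k')$, for $i=1,2$, have strongly regular norms $\gamma_i$. Then $t_1$ and $t_2$ are $\theta$-conjugate if and only if $\gamma_1$ and $\gamma_2$ are conjugate in $G(k)$.
\item Let $T$ be an $F$-torus such that $T_{F'}$ is isomorphic to a maximal torus of $G_{F'}$. An element of $T(F)$ which is a norm from $T(F'_v)$ for all $v$ is a norm from $T(F')$.
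\item If $\delta\in G(F')$ has strongly regular norm and is toral at every place, then it is toral.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\gamma_1=\gamma_2$, then $t_1/t_2$ has norm one, so it is a coboundary. Conversely, if $t_2=g^{-1}t_1\theta(g)$, then $\gamma_2=g^{-1}\gamma_1g$. So $g\theta(g)^{-1}$ is a norm one element of $T_1(k')$. Writing it as $s\theta(s)^{-1}$ with $s\in T_1(k')$, we find that $s^{-1}g\in G(k)$ conjugates $\gamma_1$ to $\gamma_2$.

(2) The group $T(F)/\Nm T(F')=H^2(\langle\theta\rangle,T(F'))$ injects into $H^2(F,T)$, because the kernel is killed by $d$ and is a subquotient of $H^1(F',T)$. It remains to see that $H^2(F,T)$ satisfies the Hasse principle. By Poitou--Tate duality, this is equivalent to the Hasse principle for $H^1(F,X^*(T))$. Now $T$ is anisotropic at a real place $v$, so
$$H^1(F,X^*(T))=(X^*(T)\otimes\mathbb{Q}/\mathbb{Z})^{\Gamma_F}\subseteq(X^*(T)\otimes\mathbb{Q}/\mathbb{Z})^{\Gamma_{F_v}}=H^1(F_v,X^*(T)).$$

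(3) The torus $T_\delta$ is the descent to $F$ of the centralizer of $\Nm\delta$, along $\Ad(\delta)\circ\theta$. By hypothesis, $\Nm\delta\in T_\delta(F)$ is everywhere locally a norm. By (2), it is the norm of some $t\in T_\delta(F')$. Then $s=t^{-1}\delta$ satisfies $\Nm s=1$, and defines a class in $H^1(F,G)$ which is trivial over $F'$. At each place, $s$ is $\theta$-conjugate to a norm one element of a maximal $F_v$-torus, so the class is locally trivial.

The kernel of localization on $H^1(F,G)$ is dual to the corresponding kernel for the center of the dual group \cite[(4.2.2)]{Kot84}. It is therefore trivial for inner forms of split groups, and our class also dies over an extension of degree prime to $d$. Over a number field, a torsor under a connected linear group which is trivial over extensions of coprime degrees is trivial \cite[Cor.~4.8]{San}. (The exclusion of $E_8$ in these references is removed by Chernousov's proof of the Hasse principle.)

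Thus $s=g^{-1}\theta(g)$ with $g\in G(F')$, and $g\delta\theta(g)^{-1}=gtg^{-1}$. This lies in the torus $gT_{\delta,F'}g^{-1}$, which is $\theta$-stable because $\Ad(s)\circ\theta$ preserves $T_{\delta,F'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace} in case \emph{(G)}]
By Lemma \ref{lem:hasse}(1), the norm gives a bijection between toral $\theta$-conjugacy classes $t$ with strongly regular norm, and strongly regular classes $\gamma$ which are norms from $T_\gamma(F')$. It identifies the centralizers. By Subsubsection \ref{sss:toral} and parts (2) and (3), these classes include all those which contribute to \eqref{eq:TF}.

Let $\gamma=\Nm t$, and fix $v$. By part (1) over $F_v$, the element $\gamma$ is conjugate to an element $\gamma_v\in\Omega$ if and only if $t$ is $\theta$-conjugate to $\delta(\gamma_v)$. If there is such a $\gamma_v$, the local orbital integrals are equal. If there is none, both vanish.
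\end{proof}

\subsection{Unitary groups in degree $2$}\label{ss:two}

\subsubsection{}
Assume we are in case (U), and let $\cV$ be the hermitian space. We sort the terms of \eqref{eq:TF} by the characteristic polynomial $Q$ of $\gamma$ or of $\Nm\delta$, which is separable and has coefficients in $E$. Fix a $Q$ contributing to one of the sums. The algebra $A=E[x]/(Q)$ has an involution, extending conjugation, with $\overline{x}=x^{-1}$. Let $A_0$ be its fixed algebra, and put $A'=A\otimes_FF'$. All the centralizers in question are identified with the norm one torus $T$ of $A/A_0$.

For $k=F$ or $F_v$, let $H(k)$ be the group of isomorphism classes of non-degenerate hermitian $A_k$-modules which are free of rank one. Let $B(k)$ be the set of isomorphism classes of such modules over $A'_k$, equipped with a $\theta$-semilinear isometry whose square is $x$. In a basis, an element of $B(k)$ is given by an operator $t\theta$ and a form $s$, where $t,s\in A'^\times_k$ satisfy
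\begin{equation}\label{eq:pairs}
\overline{s}=s,\qquad t\overline{t}=\theta(s)/s,\qquad t\theta(t)=x.
\end{equation}
A change of basis replaces $(t,s)$ by $(t\theta(w)/w,\,sw\overline{w})$. By Galois descent, $B(k)$ is empty or a torsor under $H(k)$ for the tensor product.

Composing the form with the trace gives an underlying hermitian space over $E_k$ or $E'_k$. Conjugacy classes in $G(k)$ with polynomial $Q$ correspond to the $\bh\in H(k)$ with underlying space $\cV_k$. Similarly, $\theta$-conjugacy classes correspond to the $\bb\in B(k)$ with underlying space $\cV_{k'}$, by sending $\delta$ to $(\cV_{k'},\delta\theta)$. We declare the local orbital integral of any other $\bh$ or $\bb$ to be zero. At archimedean places we declare it to be $1$ when the underlying space is correct. By the Hasse principle for hermitian spaces, we must prove
\begin{equation}\label{eq:goal}
\sum_{\bh\in H(F)}\prod_vO_\bh(f_v)=\sum_{\bb\in B(F)}\prod_vTO_\bb(f'_v).
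\end{equation}

\subsubsection{}\label{sss:bv}
Each lift of Section \ref{sec:local} has the form $\bh\mapsto\bh\otimes\bb_v$, for an element $\bb_v\in B(F_v)$ depending only on $Q$:
\begin{enumerate}
\item For the split lift, $\bb_v=((x,1),1)$.
\item In Lemma \ref{lem:exp}, $\bb_v=(\exp(e\log x),1)$.
\item In the inert case of Lemma \ref{lem:kottwitz}, $\bb_v$ is the module of fixed points of $x^a\sigma^2$ on $A\otimes_FL$, with the operator $x^b\sigma^j$. This restates \eqref{eq:lift}. Choosing an integral unit $c$ of $A\otimes_FL$ with $x^a=\sigma^2(c)/c$, we get $\bb_v=(x^bc/\sigma^j(c),(c\overline{c})^{-1})$, a pair of units.
\item In Corollary \ref{cor:atp}, we have $x=y^2x_0$, where $y\in T(F_v)$ is determined by the slope decomposition of $x$. The element $\bb_v$ is the product of $(y,1)$ with the pair attached to $x_0$ in (1) or (3).
\end{enumerate}
Definition \ref{def:match} now gives $O_\bh(f_v)=TO_{\bh\otimes\bb_v}(f'_v)$ for all $\bh\in H(F_v)$. Indeed, either $\bh$ is represented in $\Omega$, or both sides vanish. So \eqref{eq:goal}, and with it Proposition \ref{prop:trace}, follows from the next lemma.

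\begin{lem}\label{lem:brauer}
There is an element of $B(F)$ whose localization at every place $v$ is $\bb_v$.
\end{lem}

\begin{proof}
We may treat the factors of $A_0$ separately, so assume that $A_0$ is a field. Write $x=u/\overline{u}$ with $u\in A^\times$. To a pair \eqref{eq:pairs} over $k$, attach the algebra $D(t,s,u)$ generated by $A'_k$ and elements $\alpha,\beta$, with
$$\alpha w=\overline{w}\alpha,\quad\beta w=\theta(w)\beta\quad(w\in A'_k),\qquad\alpha^2=s,\quad\beta^2=u,\quad\beta\alpha=t\alpha\beta.$$
The equations \eqref{eq:pairs} are exactly the conditions for this to be a crossed product for the biquadratic algebra $A'_k/A_{0,k}$ (cf.\ \cite{AS}). Replacing $\alpha$ by $w\alpha$ effects a change of basis. Replacing $\beta$ by $w\beta$ gives
\begin{equation}\label{eq:rescale}
D(t,s,u)\cong D\big(tw/\overline{w},\,s,\,uw\theta(w)\big).
\end{equation}

The map $(t,s)\mapsto D(t,s,u)$ is a bijection from $B(k)$ onto the set of classes in $\Br(A_{0,k})$ whose restriction to $A_k$ is the quaternion class $(\chi,u)$. Indeed, the restriction is the class of the centralizer $A'_k\langle\beta\rangle$ of $A_k$. Conversely, a class with this restriction is split by $A'_k$, so it is a crossed product, and by \eqref{eq:rescale} we can arrange that $\beta^2=u$. Finally, by Skolem--Noether and Hilbert's Theorem 90, an isomorphism between two such algebras can be taken to fix $A'_k$ and $\beta$. It then only rescales $\alpha$.

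Let $D_v$ be the class attached to $\bb_v$. It is trivial for almost all $v$, as its parameters are units. By the Albert--Brauer--Hasse--Noether theorem for $A_0$ and $A$, it suffices to show that the local invariants of the $D_v$ sum to zero. Corestriction to $F$ preserves this sum. On crossed products it is given by applying the norm from $A'=A_0\otimes_FE'$ to $E'$ to the three parameters. We denote this norm by a subscript $E$.

We claim that for each $v$, the pair $(\bb_v)_E$ is equivalent to $(w/\overline{w},1)$ for some $w\in E'^\times_v$ with $\mu'_v(w)=1$. We go through the list in Subsubsection \ref{sss:bv}.
\begin{itemize}
\item If $v$ is archimedean, equal to $v_0$, or in $\Sigma_0\smallsetminus R$, then $\mu'_v$ is trivial, and we apply Hilbert's Theorem 90.
\item At the other places of $R$ prime to $p$, take $w=\exp(\frac12e\log x_E)$. The element $x_E$ is a product of at most $n$ eigenvalues of an element of $U_v$. So $w$ lies in the kernel of $\mu'_v$ once $U_v$ is small enough, independently of $Q$.
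\item At the remaining places, $E'/F$ and $\mu$ are unramified. A pair of units is then equivalent to a pair $(t,1)$ with $t$ a unit, and $t=w/\overline{w}$ with $w$ a unit. For $v|p$ there is a further factor $(y_E,1)$. By our condition on $\lambda$, the element $y_E$ is an $\mathrm{ord}(\mu)$-th power of a norm one element, so the corresponding $w$ may be taken to be such a power too.
\end{itemize}

For $w$ as in the claim, $u_E$ and $w\theta(w)$ have the same quotient by their conjugates, namely $x_E$. Hence $u_E=u_v\,w\theta(w)$ with $u_v\in F_v^\times$. By \eqref{eq:rescale}, the corestriction of $D_v$ is the class of $D(1,1,u_v)$, that is, the quaternion class $(\chi_v,u_v)$. Its invariant, viewed as a sign, is
$$\chi_v(u_v)=\mu_v(u_v)=\mu_v(u_E)\mu'_v(w)^{-1}=\mu_v(u_E).$$
The product of these signs is $1$, because $u_E\in E^\times$.
\end{proof}

\section{Global applications}\label{sec:app}

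We now reduce Proposition \ref{prop:trace} modulo $p$, treat extensions of degree $p$ separately, and deduce the main theorems.

\subsection{The multiplicity formula}

\begin{theo}\label{thm:btr}
Assume that we are in case \emph{(G)} or \emph{(U)}. Let $(U,U')$ be adapted, let $\varphi$ be supported in $\Sigma_0$, and let $V,\lambda$ be as in Subsubsection \ref{sss:test}. Then
$$\btr\big(T_\lambda^d\mid S(U,V)_\varphi\big)=\btr\big(\theta T'_\lambda\mid S(U',\BC(V))_{\BC(\varphi)}\big).$$
\end{theo}

\begin{proof}
Let $J$, $J_1$, $\tau$ and $Z$ denote the products over $v|p$ of the objects of Subsection \ref{ss:hecke}. Put $\Delta=J/J_1$, and let $\cM$ be the module of $\cO$-valued functions on $X/U^pJ_1$. It is free over $\cO[\Delta]$. Define $\Delta'$, $\cM'$ and $Z'$ in the same way, and put $\tau'=\BC(\tau)$.

Let $\mathbb{T}$ be the tensor product of the $\cH_v$ for $v\notin R$ in the support of $\varphi$, and let $Y=[Iz_0I]$. We let these act on $\cM'$ at the first place above each place of $F$ concerned. Proposition \ref{prop:trace} says that
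\begin{equation}\label{eq:index}
\frac{1}{|\Delta|}\sum_{g\in\Delta}\btr(g^{-1}\mid\tau)\tr(gh\mid\cM)=\frac{1}{|\Delta'|}\sum_{g\in\Delta'}\btr\big((g\theta)^{-1}\mid\tau'\big)\tr(gh'\theta\mid\cM')
\end{equation}
for $(h,h')=(tZ^{dm}Y^l,\,tZ'^mY^l)$, with $t\in\mathbb{T}$ and $m,l\geq1$. The element $Y$ is invertible in the Iwahori--Hecke algebra. So the identity of $(\cM\oplus\cM')[1/p]$ is a polynomial in $Y$ without constant term, and \eqref{eq:index} also holds for $l=0$.

Let $\mathcal{B}\subseteq\End(\cM)\times\End(\cM')$ be the $\cO$-algebra generated by $\mathbb{T}$ and $\zeta=(Z^d,Z')$. It is commutative and finite over $\cO$, hence a product of local rings. We have shown that \eqref{eq:index} holds on the ideal $\zeta\mathcal{B}$. For $a\in\F^\times$, this ideal contains the idempotent $e_a$ which cuts out the residual eigenvalues $\varphi$ for $\mathbb{T}$ and $a$ for $\zeta$.

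Decompose $e_a\cM'$ further under the Hecke algebras at all the places of $F'$ above those occurring in $\mathbb{T}$. Only summands whose eigensystem is $\theta$-invariant contribute to the trace of $ge_a\theta$. The only $\theta$-invariant eigensystem extending $\varphi$ is $\BC(\varphi)$. Hence \eqref{eq:index} and Lemma \ref{lem:proj} give
$$\dim\Hom_\Delta(\tau,\cM/p)_{\varphi,\,Z^d=a}=\btr\big(\theta\mid\Hom_{\Delta'}(\tau',\cM'/p)_{\BC(\varphi),\,Z'=a}\big),$$
where the subscripts denote generalized eigenspaces. Multiply by $[a]$ and sum over $a$. Since $Z'$ commutes with $\theta$, we obtain $\btr(Z^d)=\btr(\theta Z')$ on the $\varphi$-part and the $\BC(\varphi)$-part of these spaces. We conclude by \eqref{eq:TZ}, whose maps commute with the Hecke operators away from $p$ and, over $F'$, with $\theta$.
\end{proof}

\begin{cor}\label{cor:mult}
In the same situation, for any parahoric $K$ and any Serre weight $V$, we have
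$$\dim S(U,V)_\varphi=\btr\big(\theta\mid S(U',\BC(V))_{\BC(\varphi)}\big).$$
As a representation of $\langle\theta\rangle$, the space on the right is the sum of a free module and a trivial module of dimension $\dim S(U,V)_\varphi$.
\end{cor}

\begin{proof}
Take $\lambda=0$. Since $\btr(\theta)$ is a rational integer, all non-trivial characters of $\langle\theta\rangle$ occur with the same multiplicity, and that of the trivial character exceeds it by $\btr(\theta)$.
\end{proof}

\begin{cor}\label{cor:xi}
Suppose moreover that $K$ is hyperspecial, $V$ is regular, and $\xi$ occurs in $S(U,V)_\varphi$. Then there is a $\theta$-invariant $\xi'$ occurring in $S(U',\BC(V))_{\BC(\varphi)}$ such that $\xi'(\lambda)=\xi(\lambda)^d$ for all $\lambda\in\Lambda^+$ allowed in Subsubsection \ref{sss:test}.
\end{cor}

\begin{proof}
Let $S_\xi$ and $S'_{\xi'}$ be the generalized eigenspaces in these two spaces. A free $\theta$-orbit of eigenspaces contributes zero to $\btr(\theta T'_\lambda)$. So Theorem \ref{thm:btr} reads
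$$\sum_\xi\dim(S_\xi)\,[\xi(\lambda)^d]=\sum_{\xi'=\xi'\circ\theta}\btr(\theta\mid S'_{\xi'})\,[\xi'(\lambda)].$$
The allowed $\lambda$ form a monoid, and distinct characters of a monoid are linearly independent. As the coefficients on the left are non-negative, every character occurring on the left occurs on the right.
\end{proof}

\subsection{Extensions of degree $p$}

The following is the argument of \cite{Clo} and \cite{TV}, with coefficients. We take $(U,U')$ and $\Sigma_0$ as in case (G); their definition did not use the hypotheses on $d$.

\begin{prop}\label{prop:smith}
Suppose that $d=p$, and let $\varphi$ be supported in $\Sigma_0$. If $S(U,V)_\varphi\neq0$, then $S(U',\BC(V))_{\BC(\varphi)}\neq0$. The statement of Corollary \ref{cor:xi} also holds, for all $\lambda\in\Lambda^+$.
\end{prop}

\begin{proof}
The map $X/U\to X'/U'$ is injective. Indeed, suppose that $x_2=\gamma x_1u$ with $x_i\in G(\A_F^\infty)$, $\gamma\in G(F')$ and $u\in U'$. Then $\gamma^{-1}\theta(\gamma)$ lies in $G(F')\cap x_1U'x_1^{-1}=1$, so $\gamma$ and $u$ are fixed by $\theta$.

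Write $S'=S(U',\BC(V))$, and identify $\BC(V)$ with $V^{\otimes p}$. For $\psi\in S'^\theta$, $u\in V$ and $x\in X$, put
$$\rho(\psi)(u)(x)=\big(\psi(u^{\otimes p})(x)\big)^{1/p}.$$
This is linear in $u$, since $\psi(-)(x)$ is a $\theta$-invariant linear form. We obtain a map $\rho:S'^\theta\to S(U,V)$, semilinear for the inverse of Frobenius, which kills the image of $1+\theta+\cdots+\theta^{p-1}$. It is surjective. Indeed, a linear form $\phi$ on $V$ comes from the invariant form $\phi^{\otimes p}$, and by freeness and the first paragraph we may prescribe the values of $\psi$ independently at representatives of $X/U$.

For $t\in\cH_v$ with $v\in\Sigma_0\smallsetminus R$, we have $\rho(t^{\otimes p}\psi)=t\rho(\psi)$. This is because free $\theta$-orbits of cosets contribute zero, and the fixed cosets are diagonal. The same argument applied to \eqref{eq:T} gives $\rho(T'_\lambda\psi)=T_\lambda\rho(\psi)$ for $\lambda\in\Lambda^+$. Here we use that $\epsilon'=\epsilon^{\otimes p}$, and that the $\theta$-fixed points of $K'zK'/K'$ are $KzK/K$, by Lang's theorem and the Cartan decomposition.

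Decompose $S'$ into generalized eigenspaces for the Hecke algebras above the support of $\varphi$, and also at $p$ if $\xi$ is given. The invariants in a free $\theta$-orbit of eigenspaces are killed by $\rho$. A $\theta$-stable eigenspace has eigenvalues $(\BC(\varphi_1),\xi')$ for some $\varphi_1$. On it $t^{\otimes p}$ has eigenvalue $\varphi_1(t)^p$, so $\rho$ maps its invariants into the generalized eigenspace for $(\varphi_1,\xi'^{1/p}|_{\Lambda^+})$. The result now follows from the surjectivity of $\rho$.
\end{proof}

\subsection{Solvable extensions}\label{ss:final}

\subsubsection{}
Let $F'/F$ be solvable, totally real and unramified above $p$. It is a tower of cyclic extensions of prime degree with the last two properties.

\begin{theo}\label{thm:general}
Suppose that each prime factor of $[F':F]$ is good for $G$ or equal to $p$. If $V\in\W(\varphi)$, then $\BC(V)\in\W(\BC(\varphi))$.

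If $K$ is hyperspecial, $V$ is regular, and $(\varphi,\xi)$ occurs in weight $V$, then some $(\BC(\varphi),\xi')$ occurs in weight $\BC(V)$, where $\xi'(\lambda)=\xi(\lambda)^{[F':F]}$ for $\lambda\in\Lambda^+$ and
\begin{equation}\label{eq:vanish}
\xi'(\lambda)=0\quad\Longleftrightarrow\quad\xi(\Nm_{F'/F}\lambda)=0\qquad(\lambda\in\Lambda'^+).
\end{equation}
\end{theo}

\begin{proof}
The assertions are transitive in towers, so assume that $F'/F$ is cyclic of prime degree $d$. Restrict $\varphi$ to the places split in $F'$, and shrink the level so that it is adapted. Now apply Corollaries \ref{cor:mult} and \ref{cor:xi} if $d\neq p$, and Proposition \ref{prop:smith} if $d=p$. Since $\xi'$ is $\theta$-invariant, we have $\xi'(\lambda)^d=\xi'(\Nm\lambda)=\xi(\Nm\lambda)^d$, which gives \eqref{eq:vanish}.
\end{proof}

\subsubsection{}
Finally, let $G$ and $\rbar$ be as in Theorem \ref{intro:unitary}. At almost all places $v=ww^c$ split in $E$, let $T_w^{(i)}$ be the standard Hecke operators of $G(F_v)\cong\GL_n(E_w)$, and let $q_w$ be the size of the residue field. We define an eigensystem $\varphi_{\rbar}$ by requiring that a geometric Frobenius at $w$ have characteristic polynomial
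$$\sum_{i=0}^n(-1)^iq_w^{i(i-1)/2}\varphi_{\rbar}(T_w^{(i)})X^{n-i}$$
under $\rbar$, and we put $\W(\rbar)=\W(\varphi_{\rbar})$.

We use the following known fact. Over a totally real field other than $\mathbb{Q}$, the eigenvalues of any mod $p$ eigenform on such a group agree, at almost all split places, with those of a continuous semisimple $n$-dimensional Galois representation. Indeed, the eigenvalues lift to characteristic zero at a level which is pro-$p$ above $p$, and one applies \cite[Cor.~5.3]{Lab11} and \cite{CH}; compare \cite[Thm.~7.2.1]{EGH}.

\begin{theo}\label{thm:unitary}
Suppose that $\rbar|_{\Gamma_{EF'}}$ is irreducible. If $V\in\W(\rbar)$, then $\BC(V)\in\W(\rbar|_{\Gamma_{EF'}})$. If $K$ is hyperspecial, $V$ is regular, and $\rbar$ occurs in weight $V$ with eigenvalues $\xi$ at $p$, then $\rbar|_{\Gamma_{EF'}}$ occurs in weight $\BC(V)$ with eigenvalues $\xi'$ satisfying \eqref{eq:vanish}.
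\end{theo}

\begin{proof}
We may again assume that $F'/F$ is cyclic of prime degree $d$. Put $E'=EF'$. If $d$ is odd or equal to $p$, Theorem \ref{thm:general} gives an eigenform of weight $\BC(V)$, which we may take to be an eigenform at almost all places. Its Galois representation has the same Frobenius characteristic polynomials as $\rbar|_{\Gamma_{E'}}$ at a density one set of places of $E'$. We conclude by the Chebotarev density theorem.

Suppose now that $d=2\neq p$. Apply Corollaries \ref{cor:mult} and \ref{cor:xi}, in case (U), to the restriction of $\varphi_{\rbar}$ to $\Sigma_0$. We obtain an eigenform of weight $\BC(V)$, with Galois representation $\rbar'$. If $\xi$ is given, then \eqref{eq:vanish} holds as before, since vanishing at $\lambda$ is equivalent to vanishing at a positive multiple of $\lambda$.

The places above $\Sigma_0$ have density one in $E''$, so the semisimple representations $\rbar'|_{\Gamma_{E''}}$ and $\rbar|_{\Gamma_{E''}}$ are isomorphic. The cyclic group $\Gal(E''/E')$ therefore has an eigenvector in $\Hom_{\Gamma_{E''}}(\rbar,\rbar')$. As $\rbar|_{\Gamma_{E'}}$ is irreducible, this gives
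$$\rbar'\cong\rbar|_{\Gamma_{E'}}\otimes\mu'^i$$
for some integer $i$.

Since $\mu'$ is trivial on $\A_{F'}^\times$, the formula $\mu_1(w/\overline{w})=\mu'(w)$ defines an automorphic character of the group $\mathrm{U}(1)$ attached to $E'/F'$. It is trivial at infinity. It is also trivial on $\det K'$, because $\mu'$ and $E'/F'$ are unramified above $p$. Multiplication by $\mu_1^{-i}\circ\det$ thus preserves the weight $\BC(V)$, multiplies the eigenvalues at $p$ by non-zero scalars, and twists the Galois representation by $\mu'^{-i}$. The resulting eigenform has the required properties.
\end{proof}

\end{document}
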